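\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Steady flows with a screw symmetry]{Liouville theorems for steady Navier--Stokes flows with a screw symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Liouville problem for the steady Navier--Stokes equations in $\R^3$, for flows invariant under a single screw motion whose angle is an irrational multiple of $\pi$. No continuous symmetry is assumed. We show that such a flow is constant if its Dirichlet integral over one step of the screw is finite, or if it vanishes far from the axis, or if its velocity and pressure are merely bounded. The main difficulty is that the symmetry imposes no local restriction at large distances. We recover control along a sequence of radii given by the rational approximations of the angle. There we combine a gap estimate for the dissipation with a Harnack-type argument for the Bernoulli function.
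\end{abstract}

\maketitle

\section{Introduction}

The classification of the entire solutions of the steady Navier--Stokes system
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0\qquad\text{in }\R^3
\end{equation}
is a problem that originates in the work of Leray \cite{Leray}. It has two classical forms: one asks whether solutions with finite Dirichlet integral are constant, and whether bounded solutions are constant. Both questions are open. We refer to Chapter X of \cite{Galdi} for the first and to \cite{KNSS} for the second.

\medskip

In the plane both answers are positive, see \cite{GW}, \cite{KNSS}. In space the conclusion is known under additional integrability or decay, such as $u\in L^{9/2}$, see \cite{Galdi}, \cite{ChaeWolf}, \cite{Seregin}. Without quantitative information of this kind, results rely on symmetry. Axisymmetric flows with no swirl were treated in \cite{KNSS}, \cite{KPR}, and axisymmetric flows that are periodic along the axis in \cite{CPZZ}, \cite{BGWX}. Han, Wang and Xie \cite{HWX} proved that bounded helical flows, that is, those invariant under a one-parameter group of screw motions, are constant.

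In all these cases a continuous symmetry removes one variable. Less is known for discrete symmetries. For bounded flows that are periodic in one direction, Bang, Gui, Wang and Xie \cite{BGWX} obtain the Liouville property if the velocity is small, or its radial component decays faster than $1/r$, or its radial or angular component is axisymmetric.

\medskip

In this paper we deal with flows that are invariant under \emph{one} screw motion. Let $(r,\theta,z)$ be cylindrical coordinates, fix $h>0$ and an \emph{irrational} number $\alpha$, and set
\[
S(r,\theta,z)=(r,\theta+2\pi\alpha,z+h).
\]
If $Q$ denotes the linear part of $S$, we call a smooth solution of \eqref{NS} \emph{screw-symmetric} when
\[
u(Sx)=Qu(x)\qquad\text{for all }x\in\R^3.
\]
These flows depend on all three variables and need not be periodic in any direction. Moreover, $\min_{k\ne0}|S^kx-x|\to\infty$ as $r\to\infty$. The symmetry therefore says nothing about $u$ in a ball of fixed size far from the axis, and the uniform Poincar\'e inequality of the periodic and helical cases is lost. To our knowledge, no Liouville theorem is available for this class.

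\medskip

The first result answers the question on the Dirichlet integral, and it allows this integral to diverge almost linearly. Nothing else is assumed at infinity.

\begin{theorem}\label{t:energy}
Let $u$ be a screw-symmetric solution such that, for some $a\in[0,1)$,
\[
E(\rho):=\int_{\{r<\rho,\ 0<z<h\}}|\nabla u|^2=O(\rho^a)\qquad\text{as }\rho\to\infty.
\]
Then $u$ is constant.
\end{theorem}

In the second result there is no condition on the energy and no rate of decay.

\begin{theorem}\label{t:decay}
There is an absolute constant $\delta_0>0$ such that every bounded screw-symmetric solution with
\[
h^3\Big(\limsup_{r\to\infty}|u|\Big)^2\limsup_{r\to\infty}|u_r|\le\delta_0
\]
is constant. In particular, if $u\to0$ as $r\to\infty$, then $u\equiv0$.
\end{theorem}

A helical flow is screw-symmetric with $h$ as small as we wish. Since $\delta_0$ does not depend on $\alpha$, Theorem \ref{t:decay} contains the result of \cite{HWX} quoted above.

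Our main result concerns bounded solutions of arbitrary size. We write $\av f(\rho)$ for the mean of $f$ on $\{r=\rho,\ 0<z<h\}$.

\begin{theorem}\label{t:bounded}
Let $u$ be a bounded screw-symmetric solution whose mean pressure $\av p$ is bounded from above. Then $u$ is constant. In particular, this holds whenever $u$ and $p$ are bounded.
\end{theorem}

By \eqref{radial} below, the hypothesis on $p$ is equivalent to
\[
\sup_{\rho>1}\int_1^\rho\av{u_\theta^2-u_r^2}\,\frac{dr}{r}<\infty .
\]
For bounded $u$ the integral is always $O(\log\rho)$, but we are not able to remove the hypothesis. Our proofs also need $\alpha$ to be irrational. They do not cover periodic flows, nor the two problems without symmetry.

\medskip

Let us describe the argument. The flow lives on the flat manifold $\R^3/\langle S\rangle$, whose cross-sections $\{r=R\}$ are tori of area comparable to $R$. It is known that the geometry at infinity of this manifold depends on the Diophantine properties of $\alpha$, see for instance \cite{Minerbe}. We only use that, when $R=q^2$ and $q$ is the denominator of a good approximation of $\alpha$, the cross-section is comparable to a square of side $q$. Such radii can be arbitrarily sparse, so each estimate has to be closed within one shell $r\simeq R$.

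The first step is a \emph{gap property}: if $E(2R)/R$ is small and the mean swirl is not too large, then the dissipation inside radius $R$ is $O(1/q)$. This is an estimate of Saint-Venant type, in the tradition of \cite{LS}, \cite{BGWX}, \cite{HWX}. The usual local bound on the pressure is not sufficient for it, since that bound involves the size of the mean flow. We use instead that the oscillating part of the pressure depends only on the gradient of the mean flow, up to an exponentially small error. Theorems \ref{t:energy} and \ref{t:decay} follow from this step.

For a bounded solution one only has $E(2R)=O(R)$, so the problem is critical. To gain a small factor we turn to the Bernoulli function $\Phi=p+|u|^2/2$, whose maximum principle has been a basic tool since \cite{GW}. The time needed to carry a particle across the shell is comparable to the diffusion time $q^2$ on a cross-section, and this makes a De Giorgi iteration possible. We run it on selected cross-sections, a device used on spheres in \cite{BS}, \cite{AD}. Together with Moser's logarithmic estimate \cite{Moser}, it shows that $\Phi$ is close to its supremum on most of the shell. The energy flux is then $o(R)$, and the gap property applies.

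\medskip

The paper is organized as follows. Section \ref{s:prel} contains the geometry of the cross-sections, the conservation laws and some examples. In Section \ref{s:gap} we establish the gap property and deduce Theorems \ref{t:energy} and \ref{t:decay}. Section \ref{s:sub} gives an upper bound for subsolutions, which is applied in Section \ref{s:end} to prove Theorem \ref{t:bounded}. A standard estimate for the pressure is proved in the Appendix.

\medskip

\begin{center}\textbf{Notation}\end{center}

Replacing $(u,p)$ with $(hu(h\,\cdot),h^2p(h\,\cdot))$, we assume from now on that $h=1$. We set $M=\R^3/\langle S\rangle$, with fundamental domain $\{0\le z<1\}$, and we consider its subsets
\[
M_\rho=\{r<\rho\},\qquad M_{\rho,\rho'}=\{\rho<r<\rho'\},\qquad \Sigma_\rho=\{r=\rho\}.
\]
The set $M_\rho$ is connected and has compact closure, and $\Sigma_\rho$ is a flat torus of area $2\pi\rho$. Integrals with no domain are taken over $M$, and primes denote derivatives in $r$. The letter $C$ stands for positive constants, not always the same. They are absolute unless we say otherwise.

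\section{Preliminaries}\label{s:prel}

Throughout the paper, $(u,p)$ is a screw-symmetric solution, and we regard $u$ as a vector field on $M$.

\subsection{Averages and fluctuations}

Rotations about the axis and translations along it commute with $S$. They induce an isometric action of a compact two-torus on $M$, which is transitive on each $\Sigma_\rho$. For a tensor field $T$ on $M$, let $\overline T$ be its average under this action, and let $\widetilde T=T-\overline T$. For a function we have $\overline f=\av f(r)$. Averaging commutes with $\nabla$, $\dv$ and $\Delta$, and it is an orthogonal projection in $L^2(\Sigma_\rho)$.

The divergence theorem in $M_\rho$ gives $\av{u_r}=0$. We can thus write
\[
u=\overline u+v,\qquad \overline u=r\Omega(r)e_\theta+w(r)e_z,\qquad \overline v=0,\qquad v_r=u_r,
\]
where $\overline u$ and $v$ are smooth and divergence free. Direct computation yields
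\begin{equation}\label{shear}
v\cdot\nabla\overline u=v_r\,(r\Omega'e_\theta+w'e_z)+\Omega\,e_z\times v
\end{equation}
and
\begin{equation}\label{split}
E(\rho)=\int_{M_\rho}\Big(|\nabla v|^2+((r\Omega)')^2+\Omega^2+(w')^2\Big).
\end{equation}

\subsection{The cross-sections at admissible radii}

\begin{definition}
A radius $R=q^2$ is \emph{admissible} if $q\ge q_0$ is an integer and $|q\alpha-m|<1/q$ for some integer $m$ coprime with $q$. Here $q_0$ is a large absolute constant. A \emph{layer} is a set $A=M_{\rho,\rho+q}$ contained in $M_{R/2,5R}$.
\end{definition}

Since $\alpha$ is irrational, Dirichlet's approximation theorem provides infinitely many admissible radii. The letters $R$ and $q$ will always have this meaning.

\begin{lemma}\label{l:geom}
Let $R/2\le\rho\le5R$ and let $A$ be a layer.
\begin{enumerate}
\item For every Lipschitz function $f$,
\begin{equation}\label{poinc}
\int_{\Sigma_\rho}\widetilde f^{\,2}\le Cq^2\int_{\Sigma_\rho}|\nabla f|^2,\qquad
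\av{\widetilde f^{\,4}}(\rho)\le C\Big(\int_{\Sigma_\rho}|\nabla f|^2\Big)^2 .
\end{equation}
If $f$ vanishes on at least half of $\Sigma_\rho$, the second inequality also holds with $f$ in place of $\widetilde f$.
\item For every tensor field $T$ and every $2\le s\le6$,
\begin{equation}\label{sob}
\|T\|_{L^s(A)}\le Cq^{\frac3s-\frac12}\big(\|\nabla T\|_{L^2(A)}+q^{-1}\|T\|_{L^2(A)}\big).
\end{equation}
Moreover,
\begin{equation}\label{sobv}
\|v\|_{L^s(A)}\le Cq^{\frac3s-\frac12}\|\nabla v\|_{L^2(A)}.
\end{equation}
\item The layer $A$ has a fundamental domain in $\R^3$ of diameter at most $Cq$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates $(R\theta,z)$ identify $\Sigma_\rho$ with $\R^2/\Lambda$, where $\Lambda$ is generated by $(2\pi R,0)$ and $(2\pi R\alpha,1)$. This identification is $5$-bi-Lipschitz and has constant Jacobian. The vector
\[
\lambda=\big(2\pi R(q\alpha-m),\,q\big)
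\]
is a primitive element of $\Lambda$, because $m$ and $q$ are coprime, and $q\le|\lambda|\le7q$. Since $\Lambda$ has covolume $2\pi q^2$, it lies on lines parallel to $\lambda$ with spacing $2\pi q^2/|\lambda|$. Hence $\Lambda$ has as a fundamental domain a rectangle $P$ with both sides in $[q/2,7q]$. In the same way, $A$ is the image of a box $(\rho,\rho+q)\times P$, with metric uniformly equivalent to the Euclidean one.

This proves (3), while \eqref{poinc} is the Poincar\'e--Sobolev inequality on $P$. If $f$ vanishes on half of $\Sigma_\rho$, then $\av f^4\le2\av{\widetilde f^{\,4}}$, which completes (1). The Sobolev inequality on the box, applied to $|T|$, gives \eqref{sob}.

Finally, the functions $v_r,v_\theta,v_z$ have zero mean on $\Sigma_\rho$, and their gradients are bounded by $|\nabla v|+|v|/r$. By \eqref{poinc},
\[
\int_{\Sigma_\rho}|v|^2\le Cq^2\int_{\Sigma_\rho}|\nabla v|^2+Cq^{-2}\int_{\Sigma_\rho}|v|^2 .
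\]
The last term can be absorbed if $q_0$ is large, and \eqref{sobv} follows from \eqref{sob}.
\end{proof}

\subsection{Conservation laws and the pressure}

A priori only $\nabla p$ is symmetric. The next lemma shows that $p$ is a function on $M$ in all the cases we consider.

\begin{lemma}\label{l:cons}
Suppose that $u$ is bounded, or that $E(\rho)=O(\rho)$. Then $p\circ S=p$, and
\begin{equation}\label{stress}
\av{v_rv_\theta}=r\Omega',\qquad \av{v_rv_z}=w',
\end{equation}
\begin{equation}\label{radial}
\big(\av p+\av{u_r^2}\big)'=\frac1r\av{u_\theta^2-u_r^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $p\circ S=p+c$ for some constant $c$. The symmetric tensor
\[
T=u\otimes u+(p-cz)I-\nabla u-(\nabla u)^t
\]
is defined on $M$, and $\dv T=-ce_z$. If $X$ is one of the Killing fields $re_\theta$ and $e_z$, then $\dv(TX)=-ce_z\cdot X$. Integrating on $M_r$ we find
\[
\av{v_rv_\theta}=r\Omega',\qquad \av{v_rv_z}=w'-\frac{cr}2 .
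\]
For admissible $R$, the second identity implies
\[
\frac34|c|R^2\le|w(2R)-w(R)|+\int_R^{2R}\av{|v|^2}\,dr .
\]
If $u$ is bounded, the right-hand side is $O(R)$. In the other case, \eqref{split} and \eqref{sobv} bound it by $CE(2R)^{1/2}+CE(2R)=O(R)$. Therefore $c=0$. Formula \eqref{radial} is the radial component of the average of \eqref{NS}.
\end{proof}

The following local estimate does not use the symmetry. Its proof is given in the Appendix.

\begin{lemma}\label{l:press}
For any concentric balls $B_\rho\subset B_{2\rho}$ in $\R^3$,
\[
\inf_{c\in\R}\|p-c\|_{L^2(B_\rho)}\le C\big(\|u\|_{L^4(B_{2\rho})}^2+\rho^{-1}\|u\|_{L^2(B_{2\rho})}\big).
\]
\end{lemma}

Assume that $p\circ S=p$, and let $A\subset M_{R,3R}$ be a layer. Since $\|\widetilde p\|_{L^2(A)}\le\|p-c\|_{L^2(A)}$ for every $c$, Lemmas \ref{l:geom} (3) and \ref{l:press} give
\begin{equation}\label{player}
\|\widetilde p\|_{L^2(A)}\le C\big(\|u\|_{L^4(B)}^2+q^{-1}\|u\|_{L^2(B)}\big),
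\end{equation}
where $B\subset\R^3$ is a ball of radius $Cq$ contained in $\{R/2<r<4R\}$.

\subsection{Explicit unbounded solutions}

Some restriction on the growth of $u$ is necessary. The rigid rotation $u=re_\theta$ is screw-symmetric and has $E(\rho)=2\pi\rho^2$. The flow $u=r^2e_z$, $p=4z$ shows that the pressure need not be symmetric.

There are also solutions with no continuous symmetry. For integers $m\ge1$ and $l$, let $k=2\pi(l-m\alpha)$. If $I_m$ is the modified Bessel function, then
\[
\varphi=I_m(|k|r)\cos(m\theta+kz)
\]
is harmonic and invariant under $S$. For any finite combination $\varphi$ of such functions, $u=\nabla\varphi$ and $p=-|u|^2/2$ form a screw-symmetric solution. The wave numbers $k$ accumulate at zero, which reflects the lack of a uniform Poincar\'e inequality.

\section{The study of the dissipation}\label{s:gap}

In this section the hypothesis of Lemma \ref{l:cons} is in force. The quantity to be estimated is
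\[
\D(\rho)=\int_{M_\rho}d,\qquad d=|\nabla v|^2+(r\Omega')^2+(w')^2 .
\]
By \eqref{split}, $\D\le2E$. Our aim is the following criterion.

\begin{proposition}\label{p:gap}
For every $\e\in(0,1)$ there is $\delta(\e)>0$ with the following property. Suppose that, for infinitely many admissible $R$,
\begin{equation}\label{hyp}
E(2R)\le\delta(\e)R,\qquad \max_{[R,2R]}|r\Omega|\le q^{1-\e},\qquad \|\widetilde p\|_{L^2(M_{R,2R})}\le R^5 .
\end{equation}
Then $u$ is constant.
\end{proposition}

\subsection{The gap property}

We start with an energy inequality in which the mean flow does not appear explicitly on the right-hand side.

\begin{lemma}\label{l:flux}
Let $A=M_{\rho,\rho+q}$ be a layer and let $e=\int_Ad$. Then
\[
\D(\rho)\le C\big(e+q^{1/2}e^{3/2}+e^{1/2}\|\widetilde p\|_{L^2(A)}\big).
\]
\end{lemma}

\begin{proof}
Let $\eta(r)$ be equal to $1$ for $r\le\rho$, equal to $0$ for $r\ge\rho+q$, and affine in between. We write \eqref{NS} as
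\[
-\Delta v+u\cdot\nabla v+v\cdot\nabla\overline u+\nabla\widetilde p=\Delta\overline u-\overline u\cdot\nabla\overline u-\nabla\overline p
\]
and test it with $\eta v$. The right-hand side is invariant under the torus action, so it gives no contribution. By \eqref{shear} and \eqref{stress},
\[
\av{(v\cdot\nabla\overline u)\cdot v}=r\Omega'\av{v_rv_\theta}+w'\av{v_rv_z}=(r\Omega')^2+(w')^2 .
\]
Integrating the other terms by parts, we get
\[
\int\eta\,d=\int\eta'\Big(-v\cdot\partial_rv+\frac12|v|^2v_r+\widetilde p\,v_r\Big).
\]
It remains to use $|\eta'|=1/q$ on $A$, together with \eqref{sobv} for $s=2$ and $s=3$.
\end{proof}

Next we estimate the pressure in a well chosen layer. This leads to a recursive inequality for $\xi(\rho):=\D(\rho)/R$.

\begin{lemma}\label{l:step}
There is an absolute constant $\kappa>0$ for which the following holds. Suppose that $\xi(2R)\le1$, that $\|\widetilde p\|_{L^2(M_{R,2R})}\le R^5$, and that $|r\Omega|\le V$ on $[R,2R]$, with $V\ge1$. If $n\ge24$ is an integer and $R\le\rho<\rho+nq\le2R$, then
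\begin{equation}\label{step}
\xi(\rho)\le C\,\frac Vn\,\xi(\rho+nq)+C\Big(\frac qn\Big)^{3/2}\xi(\rho+nq)^{3/2}+CR^5e^{-\kappa n/4}.
\end{equation}
\end{lemma}

\begin{proof}
Divide $M_{\rho,\rho+nq}$ into consecutive layers $A_1,\dots,A_n$, and set $e_j=\int_{A_j}d$. Fix $k$ with $n/3\le k\le2n/3$, and let $N=\|\widetilde p\|_{L^2(A_k)}$.

\medskip

\emph{Step 1: a dual problem.} Let $\varphi$ be the solution of
\[
-\Delta\varphi=\widetilde p\,\mathbf 1_{A_k}\ \text{ in }M_{\rho,\rho+nq},\qquad\varphi=0\ \text{ on the boundary}.
\]
Its average solves the homogeneous problem, so $\overline\varphi=0$. We test with $e^{2\sigma}\varphi$, where $\sigma=\kappa\dist(\cdot,A_k)/q$ is a function of $r$. This gives
\[
\|e^\sigma\nabla\varphi\|_{L^2}^2\le\frac{2\kappa}q\|e^\sigma\varphi\|_{L^2}\|e^\sigma\nabla\varphi\|_{L^2}+N\|e^\sigma\varphi\|_{L^2}.
\]
By \eqref{poinc}, $\|e^\sigma\varphi\|_{L^2}\le Cq\|e^\sigma\nabla\varphi\|_{L^2}$. If $\kappa$ is small enough, we deduce that
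\[
q^{-2}\|\varphi\|_{L^2(A_j)}+q^{-1}\|\nabla\varphi\|_{L^2(A_j)}\le Ce^{-\kappa|j-k|}N .
\]
Since $M$ is flat, $\|\nabla^2(\chi\varphi)\|_{L^2}=\|\Delta(\chi\varphi)\|_{L^2}$ for any smooth cut-off $\chi(r)$ supported inside $M_{\rho,\rho+nq}$. Taking $\chi=1$ on $A_j$, with support in three consecutive layers, we obtain the same bound for $\|\nabla^2\varphi\|_{L^2(A_j)}$ when $2\le j\le n-1$.

Let $\zeta(r)$ be a smooth cut-off, equal to $1$ on $A_3,\dots,A_{n-2}$ and vanishing outside $A_2,\dots,A_{n-1}$, with $q|\zeta'|+q^2|\zeta''|\le C$. Using also \eqref{sob}, we see that $\psi=\zeta\varphi$ satisfies
\begin{equation}\label{psi}
q^{-1}\|\nabla\psi\|_{L^2(A_j)}+\|\nabla\psi\|_{L^6(A_j)}+\|\nabla^2\psi\|_{L^2(A_j)}\le Ce^{-\kappa|j-k|}N
\end{equation}
for all $j$. Furthermore, $\overline\psi=0$ and
\[
-\Delta\psi=\widetilde p\,\mathbf 1_{A_k}+f,\qquad \|f\|_{L^2}\le Ce^{-\kappa n/4}N,
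\]
with $f$ vanishing outside $A_2\cup A_{n-1}$.

\medskip

\emph{Step 2: the pressure.} As $\overline u$ and $v$ are divergence free, $\dv(\overline u\cdot\nabla v)=\dv(v\cdot\nabla\overline u)$. The divergence of \eqref{NS} then reads
\[
-\Delta p=\dv\dv(v\otimes v)+2\dv(v\cdot\nabla\overline u)+\dv(\overline u\cdot\nabla\overline u).
\]
We test with $\psi$. Both $\Delta\overline p$ and the last term depend only on $r$, so they drop out, and
\[
N^2+\int\widetilde pf=\int(v\otimes v):\nabla^2\psi-2\int(v\cdot\nabla\overline u)\cdot\nabla\psi .
\]
By \eqref{shear}, $|v\cdot\nabla\overline u|\le|v|\,d^{1/2}+Vq^{-2}|v|$. Hence the contribution of $A_j$ to the right-hand side is at most
\[
\|v\|_{L^4}^2\|\nabla^2\psi\|_{L^2}+2e_j^{1/2}\|v\|_{L^3}\|\nabla\psi\|_{L^6}+2Vq^{-2}\|v\|_{L^2}\|\nabla\psi\|_{L^2},
\]
with all the norms taken on $A_j$. By \eqref{sobv} and \eqref{psi}, this is bounded by
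\[
Ce^{-\kappa|j-k|}\big(q^{1/2}e_j+Ve_j^{1/2}\big)N .
\]
Set $\hat e_k=\sum_{j=1}^ne^{-\kappa|j-k|}e_j$. Summing in $j$ and using the Cauchy--Schwarz inequality, we arrive at
\begin{equation}\label{N}
N\le C\big(q^{1/2}\hat e_k+V\hat e_k^{1/2}+R^5e^{-\kappa n/4}\big).
\end{equation}

\medskip

\emph{Step 3: the choice of the layer.} Let $X=\D(\rho+nq)\le R$. Since $\sum_k\hat e_k\le CX$, we can choose $k\in[n/3,2n/3]$ so that $e_k\le\hat e_k\le CX/n$. We apply Lemma \ref{l:flux} to $A_k$. By \eqref{N} and the monotonicity of $\D$,
\[
\D(\rho)\le C\Big(V\frac Xn+q^{1/2}\Big(\frac Xn\Big)^{3/2}+R^{1/2}R^5e^{-\kappa n/4}\Big).
\]
Dividing by $R=q^2$, we obtain \eqref{step}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gap}]
Let $\delta=\delta(\e)\le1/2$, to be fixed below, and take a large $R$ satisfying \eqref{hyp}. Define
\[
b=2^{6/\e},\qquad J=\Big\lfloor\frac\e2\log_2q\Big\rfloor,\qquad n_j=\lfloor2^{-j-1}q\rfloor\quad(0\le j<J).
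\]
Then $q^{-3}\le b^{-J}\le bq^{-3}$ and $n_j\ge2^{-j-2}q\ge q^{1-\e/2}/4$. The radii $\rho_0=2R$, $\rho_{j+1}=\rho_j-n_jq$ stay in $[R,2R]$. By Lemma \ref{l:step} with $V=q^{1-\e}$, the numbers $\xi_j=\xi(\rho_j)$ satisfy
\begin{equation}\label{rec}
\xi_{j+1}\le C_0q^{-\e/2}\xi_j+C_0\,8^{j/2}\xi_j^{3/2}+C_0R^5e^{-\kappa\sqrt q/16}
\end{equation}
for an absolute constant $C_0$. We choose $\delta$ so that $C_0\sqrt{2\delta}\le1/(3b)$, and claim that
\[
\xi_j\le2\delta b^{-j}\qquad\text{for }0\le j\le J .
\]
For $j=0$ this follows from $\D\le2E$. Assume it holds for some $j<J$. Since $b\ge8$, the second term on the right of \eqref{rec} is at most $\frac23\delta b^{-j-1}$. For large $q$ the same is true of the first term, and also of the third, because $b^{-j-1}\ge q^{-3}$. This proves the claim.

It follows that $\D(R)\le R\xi_J\le2\delta b/q$. Letting $R\to\infty$, we get $d\equiv0$. Thus $v$ is a constant vector fixed by $Q$, hence parallel to $e_z$, and $\overline v=0$ forces $v=0$. Also $\Omega$ and $w$ are constant. Finally, $E(2R)=8\pi\Omega^2R^2$, so \eqref{hyp} gives $\Omega=0$.
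\end{proof}

\subsection{Proof of Theorems \ref{t:energy} and \ref{t:decay}}

In both cases it suffices to check \eqref{hyp}.

\begin{proof}[Proof of Theorem \ref{t:energy}]
Let $\e=(1-a)/2$. The first condition in \eqref{hyp} holds for large $R$. By \eqref{split}, for $\rho\ge1$ we have
\[
(\rho\,\Omega(\rho))^2=2\int_0^\rho\Omega\,(r\Omega)'\,r\,dr\le E(\rho),\qquad |w(\rho)-w(1)|^2\le E(\rho)\log\rho .
\]
In particular, $|r\Omega|=O(q^a)$ on $[R,2R]$, which gives the second condition.

For large $R$ we also have $E(5R)\le R$ and $|\overline u|\le R$ in $M_{5R}$. By \eqref{sobv}, the integral of $|u|^4$ on $M_{R/2,4R}$ is then at most $CR^6$. The ball $B$ in \eqref{player} meets at most $Cq$ fundamental domains, so $\|\widetilde p\|_{L^2(A)}^2\le CqR^6$. Adding over the $q$ layers of $M_{R,2R}$, we obtain the third condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:decay}]
Let $u$ be any bounded screw-symmetric solution. Set $U=\|u\|_{L^\infty}$, and let $U_R$ be the supremum of $|u|$ on $\{r\ge R/2\}$. Recall that $\Phi=p+|u|^2/2$. Adding the squares of \eqref{player} over the layers, we find
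\begin{equation}\label{Phiosc}
\|\widetilde p\|_{L^2(M_{R,3R})}+\|\widetilde\Phi\|_{L^2(M_{R,3R})}\le CR\,\big(U_R^2+q^{-1}U_R\big).
\end{equation}
So the last two conditions in \eqref{hyp} hold with $\e=1/2$ for all large admissible $R$. By Proposition \ref{p:gap},
\begin{equation}\label{crit}
u\text{ is constant if }\quad\liminf_{R\to\infty}\frac{E(2R)}R<\delta(1/2).
\end{equation}

Take a smooth cut-off $\eta(r)$, equal to $1$ for $r\le2R$ and to $0$ for $r\ge3R$, with $R|\eta'|+R^2|\eta''|\le C$. Testing \eqref{NS} with $\eta u$ gives
\[
\int\eta|\nabla u|^2=\frac12\int|u|^2\Delta\eta+\int\Phi\,u_r\,\eta' .
\]
Since $\av{u_r}=0$, we may replace $\Phi$ by $\widetilde\Phi$. Therefore
\begin{equation}\label{Eflux}
E(2R)\le CU^2+\frac CR\int_{M_{2R,3R}}|\widetilde\Phi|\,|u_r| .
\end{equation}
By \eqref{Phiosc} and the Cauchy--Schwarz inequality,
\[
\limsup_{R\to\infty}\frac{E(2R)}R\le C\Big(\limsup_{r\to\infty}|u|\Big)^2\limsup_{r\to\infty}|u_r| .
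\]
The conclusion follows from \eqref{crit} if $\delta_0$ is small enough.
\end{proof}

\section{Properties of subsolutions}\label{s:sub}

From now on $u$ is bounded, $U=\|u\|_{L^\infty}$, and
\[
L=\Delta-u\cdot\nabla .
\]
We show that a subsolution of $L$ is controlled by its size on a fixed proportion of the cross-sections. The essential point is that the constant does not depend on $R$.

\begin{proposition}\label{p:sup}
Let $f\in C^\infty(M)$ satisfy $Lf\ge0$, let $R$ be admissible, and let $\mu,H>0$. Suppose that $\av{f_+^2}\le H^2$ on a measurable set $G\subset[2R,3R]$ with $|G|\ge\mu R$. Then
\[
f\le C(\mu,U)\,H\qquad\text{in }M_{2R}.
\]
\end{proposition}

\begin{proof}
We may assume that $H=1$. Given a set $F\subset[2R,3R]$ of positive measure, consider the Lipschitz cut-off $\eta(r)=|F\cap(r,\infty)|/|F|$. Testing $Lf\ge0$ with $\eta^2(f-t)_+$ and using $\dv u=0$, we get
\[
\int\eta^2|\nabla(f-t)_+|^2\le C\int\big(|\eta'|^2+U|\eta'|\big)(f-t)_+^2 .
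\]
Since $|\eta'|=\mathbf 1_F/|F|$, this implies
\begin{equation}\label{cacc}
\frac1R\int_{M_{\inf F}}|\nabla(f-t)_+|^2\le C\Big(\frac1{|F|}+U\Big)\sup_F\av{(f-t)_+^2}.
\end{equation}

Choose radii $3R=\rho_0>\rho_1>\dots\ge2R$ such that $G_j=G\cap[\rho_{j+1},\rho_j]$ has measure $2^{-j-1}\mu R$. For a constant $K\ge2$, set
\[
f_j=\big(f-K(2-2^{-j})\big)_+,\qquad y_j=\frac1R\int_{M_{\rho_{j+1}}}|\nabla f_j|^2 .
\]
Taking $F=G_0$ in \eqref{cacc}, we see that $y_0\le C(\mu,U)$.

Let $j\ge0$. By Chebyshev's inequality there is $F\subset G_{j+1}$, with $|F|\ge2^{-j-3}\mu R$, such that
\[
\int_{\Sigma_\rho}|\nabla f_j|^2\le2^{j+3}\mu^{-1}y_j\qquad\text{for }\rho\in F .
\]
For these radii $\av{f_+^2}\le1$, so $f_j$ vanishes on at least three quarters of $\Sigma_\rho$. Moreover, $f_j\ge2^{-j-1}K$ wherever $f_{j+1}>0$. By Lemma \ref{l:geom} (1), on $F$ we have
\[
\av{f_{j+1}^2}\le\frac{4^{j+1}}{K^2}\av{f_j^4}\le C\,\frac{16^j}{\mu^2K^2}\,y_j^2 .
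\]
We insert this in \eqref{cacc}. For some $C_1=C_1(\mu,U)\ge1$, independent of $K$, the result is
\[
y_0\le C_1,\qquad y_{j+1}\le C_1\,32^jK^{-2}y_j^2 .
\]
If $K=6C_1$, induction gives $y_j\le C_132^{-j}$ for all $j$.

Let $\rho_\infty=\lim\rho_j\ge2R$. Since $y_j\to0$, the function $(f-2K)_+$ is constant in $M_{\rho_\infty}$. Each $\Sigma_\rho$ with $\rho\in G$ contains a point where $f\le1$, and by compactness so does $\Sigma_{\rho_\infty}$. The constant is therefore zero.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{t:bounded}}\label{s:end}

In view of \eqref{crit} and \eqref{Eflux}, it is enough to prove that
\begin{equation}\label{goal}
\frac1R\int_{2R}^{3R}\av{|\widetilde\Phi|}\,dr\longrightarrow0
\end{equation}
along the admissible radii. In this section the constants may depend on $U$. We will use the classical identity
\begin{equation}\label{bern}
L\Phi=|\curl u|^2\ge0,
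\end{equation}
and the following consequence of \eqref{Phiosc}:
\begin{equation}\label{PhiL2}
\frac1R\int_{2R}^{3R}\av{\widetilde\Phi^2}\,dr\le C .
\end{equation}

\subsection{An upper bound for the Bernoulli function}

By hypothesis, $\Phi_0:=\sup_r\av\Phi$ is finite, and $(\Phi-\Phi_0)_+\le|\widetilde\Phi|$. By \eqref{PhiL2}, we have $\av{\widetilde\Phi^2}\le C$ on a subset of $[2R,3R]$ of measure at least $R/2$. Proposition \ref{p:sup} then gives $\Phi\le\Phi_0+C$ in $M_{2R}$. As $R$ is arbitrarily large,
\[
\Phi_*:=\sup_M\Phi<\infty .
\]
This is the only place where the assumption on the pressure is needed.

If the supremum is attained, then $\Phi$ is constant by the strong maximum principle, and \eqref{goal} is trivial. We can thus assume that $W=\Phi_*-\Phi$ is positive, with infimum zero.

\subsection{A logarithmic estimate}

The function $g=-\log W$ is smooth and unbounded from above. By \eqref{bern},
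\begin{equation}\label{Lg}
Lg=\frac{|\curl u|^2}W+|\nabla g|^2\ge|\nabla g|^2 .
\end{equation}

\begin{lemma}\label{l:log}
For every admissible $R$,
\[
\frac1R\int_{2R}^{3R}\av{\widetilde g^{\,2}}\,dr\le C .
\]
\end{lemma}

\begin{proof}
Let $\eta(r)$ be equal to $1$ for $r\le3R$, equal to $0$ for $r\ge4R$, and affine in between. Notice that $\|\eta'\|_{L^2(M)}\le C$. We multiply \eqref{Lg} by $\eta^2$, integrate by parts and use $\av{u_r}=0$:
\[
\int\eta^2|\nabla g|^2\le-2\int\eta\,\eta'\,\partial_rg+2\int\eta\,\eta'\,u_r\,\widetilde g .
\]
By \eqref{poinc}, $\|\eta\widetilde g\|_{L^2(M_{3R,4R})}\le Cq\|\eta\nabla g\|_{L^2}$. Hence the right-hand side is at most $Cq\|\eta\nabla g\|_{L^2}$, and so
\[
\int_{M_{3R}}|\nabla g|^2\le Cq^2=CR .
\]
To conclude, observe that \eqref{poinc} also gives $\av{\widetilde g^{\,2}}(\rho)\le C\int_{\Sigma_\rho}|\nabla g|^2$ for $\rho\in[2R,3R]$.
\end{proof}

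\subsection{Vanishing of the normalized energy flux}

Let $\nu_R$ be the probability measure on $M_{2R,3R}$ defined by
\[
\int f\,d\nu_R=\frac1R\int_{2R}^{3R}\av f\,dr .
\]

\begin{lemma}\label{l:meas}
For every $t>0$ we have $\nu_R(\{W>t\})\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We first claim that $\nu_R(\{\overline g\le T\})\to0$ for every $T\in\R$. If not, there is $\mu>0$ such that, for infinitely many admissible $R$, the set $\{r\in[2R,3R]:\av g\le T\}$ has measure at least $2\mu R$. By Lemma \ref{l:log}, it has a subset $G$ with $|G|\ge\mu R$ on which
\[
\av{(g-T)_+^2}\le\av{\widetilde g^{\,2}}\le C/\mu .
\]
By \eqref{Lg}, Proposition \ref{p:sup} applies to $g-T$, and it gives $g\le T+C(\mu,U)$ in $M_{2R}$. Since $R$ is arbitrarily large and $\sup_Mg=+\infty$, this is impossible.

Now let $T>-\log t$. The claim, Lemma \ref{l:log} and Chebyshev's inequality yield
\[
\limsup_{R\to\infty}\nu_R(\{g<-\log t\})\le\frac C{(T+\log t)^2}.
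\]
Letting $T\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
Choose $\rho$ uniformly in $[2R,3R]$, and then choose $x$ and $y$ independently and uniformly on $\Sigma_\rho$. Both points have law $\nu_R$. Consider
\[
Z_R=\widetilde\Phi(x)-\widetilde\Phi(y)=W(y)-W(x).
\]
By \eqref{PhiL2} the variables $Z_R$ are bounded in $L^2$, and by Lemma \ref{l:meas} they tend to zero in probability. Hence $\mathbb E|Z_R|\to0$. Averaging in $y$ first, Jensen's inequality gives
\[
\int|\widetilde\Phi|\,d\nu_R\le\mathbb E|Z_R|,
\]
which proves \eqref{goal}. By \eqref{Eflux} we get $E(2R)=o(R)$, and \eqref{crit} shows that $u$ is constant.
\end{proof}

\section{Appendix: proof of Lemma \ref{l:press}}

\begin{proof}
Define $p_1=\sum_{i,j}\mathcal R_i\mathcal R_j(\mathbf 1_{B_{2\rho}}u_iu_j)$, where $\mathcal R_i$ are the Riesz transforms. Then
\[
\|p_1\|_{L^2(\R^3)}\le C\|u\|_{L^4(B_{2\rho})}^2 .
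\]
The function $p_2=p-p_1$ is harmonic in $B_{2\rho}$, and by \eqref{NS}
\[
\nabla p_2=\Delta u-\dv(u\otimes u)-\nabla p_1 .
\]
We convolve this identity with a radial mollifier of radius $\rho$. By the mean value property, the left-hand side is unchanged in $B_\rho$. Moving the derivatives on the right onto the mollifier, we obtain
\[
\sup_{B_\rho}|\nabla p_2|\le C\rho^{-5/2}\big(\rho^{-1}\|u\|_{L^2(B_{2\rho})}+\|u\|_{L^4(B_{2\rho})}^2\big).
\]
If $c$ is the value of $p_2$ at the center, then $\|p_2-c\|_{L^2(B_\rho)}\le C\rho^{5/2}\sup_{B_\rho}|\nabla p_2|$, and the lemma follows.
\end{proof}

\end{document}
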